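\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{lemi}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{extlem}{Extension Lemma}
\theoremstyle{definition}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{clm}{Claim}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\par\smallskip}
\def\vph{\varphi}
\def\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}

\title{Kempe Equivalent List Edge-Colorings of General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ assign a list of colors to each edge of a simple graph $G$ with $m$
edges and maximum degree $\Delta$.  Two $L$-colorings are \emph{$L$-equivalent}
if they are joined by Kempe swaps that never take an edge outside its list.
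Kahn proved that an $L$-coloring exists when all lists have size
$(1+o(1))\Delta$.  We prove that lists of size $(1+o(1))\Delta$ also make all
$L$-colorings $L$-equivalent.  This is asymptotically best possible.  Earlier
results required lists of size $2\Delta-2$, or required $G$ to be planar.
We also find the asymptotic threshold when each swap may recolor at most $\ell$
edges, for every fixed $\ell$.  It is $(1+1/\ell)\Delta$, and with lists of size
$(1+1/\ell+\eps)\Delta$ every two $L$-colorings are joined by $O(m\log m)$ such
swaps.
\end{abstract}

\section{Introduction and Main Results}

In a proper edge-coloring of a graph, the edges that use two given colors form
disjoint paths and even cycles.  A \emph{Kempe swap} exchanges the two colors on
one of these paths or cycles.  Such swaps drive Vizing's proof that
$\chi'\le\Delta+1$ for simple graphs, where $\chi'$ is the edge-chromatic number
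and $\Delta$ is the maximum degree.  So it is natural to ask which
edge-colorings they can reach.  Mohar~\cite{mohar} showed that Kempe swaps
connect all $k$-edge-colorings of a simple graph when $k\ge\chi'+2$.
Narboni~\cite{narboni} lowered this bound to $\chi'+1$, after Bonamy, Defrain,
Klimo\v{s}ov\'a, Lagoutte, and Narboni~\cite{BDKLN} had done so for
triangle-free graphs.

We study this problem for lists.  All our graphs are simple, and all our
colorings are proper edge-colorings.  Suppose that each edge $e$ has a list
$L(e)$ of colors.  An \emph{$L$-coloring} gives every edge a color from its list.
A Kempe swap is \emph{$L$-valid} if it turns one $L$-coloring into another, and
$L$-colorings joined by a sequence of $L$-valid swaps are \emph{$L$-equivalent}.
Vizing's argument is no longer available, because one edge whose list lacks one
of the two colors forbids the swap on its entire path.

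Cranston~\cite{cranston} introduced this problem and treated planar graphs.  He
showed that all $L$-colorings are $L$-equivalent if the lists have size
$\Delta+1$ and $\Delta\ge9$, or if they have size $\Delta$ and $\Delta\ge15$.
For general graphs, the best bound we know of in the literature comes from the
analogue of Brooks' Theorem due to Cranston and Mahmoud~\cite{CM}; see
also~\cite{CFM,wang}.  Applied to the line graph, it shows that lists of size
$2\Delta-2$ suffice when $\Delta\ge3$.  In contrast, Kahn~\cite{kahn} proved that
lists of size $(1+o(1))\Delta$ suffice for an $L$-coloring to \emph{exist}.  Our
first result closes this gap.

\begin{mainthm}
\label{main1}
For each $\eps>0$ there is $\Delta_0$ such that the following holds.  If $G$ is a
simple graph with maximum degree $\Delta\ge\Delta_0$, and
$|L(e)|\ge(1+\eps)\Delta$ for every edge $e$, then all $L$-colorings of $G$ are
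$L$-equivalent.
\end{mainthm}

Lists of size $\Delta$ fail for every $\Delta$-regular graph $G$ with
$\Delta\ge2$.  Indeed, orient the line graph so that all outdegrees are
$\Delta-1$, give the edges of $G$ distinct colors, and let $L(e)$ consist of the
colors of $e$ and its outneighbors.  No swap is $L$-valid, but shifting colors
around a directed cycle gives a second $L$-coloring.

Our second result limits the size of each swap.  Swaps of bounded size are the
steps of the flip dynamics, which is used to sample colorings and list
colorings~\cite{vigoda,CDMPP}.  The extreme case, where each step recolors one
edge, was studied by Ito, Kami\'nski, and Demaine~\cite{IKD}.  For general graphs
it needs about $2\Delta$ colors.  We determine how this number falls as longer
swaps are allowed.

\begin{mainthm}
\label{main2}
Fix a positive integer $\ell$.
\begin{itemize}
\item[(a)] For each $\eps>0$ there are $\Delta_0$ and $C_0$ such that the
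following holds.  Let $G$ be a simple graph with $m$ edges and maximum degree
$\Delta\ge\Delta_0$.  If $|L(e)|\ge(1+1/\ell+\eps)\Delta$ for every edge $e$, then
every two $L$-colorings of $G$ are joined by at most $C_0m\log m$ $L$-valid Kempe
swaps, each on a path with at most $\ell$ edges.
\item[(b)] Let $\Delta>1$ with $\Delta\equiv1\pmod\ell$, and let
$k:=\Delta+(\Delta-1)/\ell$.  Some simple $\Delta$-regular graph has a
$k$-edge-coloring in which every Kempe swap recolors exactly $\ell+1$ edges.
\end{itemize}
\end{mainthm}

By (b), the constant $1+1/\ell$ in (a) is optimal for every $\ell$, even when all
lists are equal.  Main Theorem~\ref{main1} follows from (a), applied with
$\ell:=\lceil2/\eps\rceil$ and with $\eps/2$ in place of $\eps$.  These results
are asymptotic, so they do not contain the exact bounds of~\cite{cranston} for
planar graphs.  We leave open whether lists of size $\Delta+2$ always suffice.

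\subsection{Proof Outline}

Here we state the main lemmas and deduce Main Theorem~\ref{main2}(a) from them.
They are proved in Sections~\ref{swap-sec} and~\ref{ext-sec}.  The construction
for part (b) is in Section~\ref{sharp-sec}.

From now on we fix $\ell$ and $\eps$, and we assume that $\eps\le1/2$.  A
\emph{move} is an $L$-valid Kempe swap on a path with at most $\ell$ edges.  A
color is \emph{free} for an edge $e$ if it lies in $L(e)$ and is used at neither
end of $e$.  Recoloring an edge with a free color is a move.  An edge is
\emph{$\delta$-tight} if it has fewer than $\delta\Delta$ free colors.  In
Lemmas~\ref{target-lem}--\ref{loosen-lem}, the graph $G$ has $m$ edges and
sufficiently large maximum degree $\Delta$, and every list has size exactly
$\lceil(1+1/\ell+\eps)\Delta\rceil$.

We will steer every $L$-coloring to a single target.  The first lemma provides
this target, and the second shows that a coloring with few tight edges can be
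brought close to it.

\begin{lem}
\label{target-lem}
Let $\delta:=\eps^2/1600$.  Some $L$-coloring of $G$ has no $2\delta$-tight edge.
\end{lem}

\begin{lem}
\label{transfer-lem}
For each $\delta\in(0,1)$ there is $C$ such that the following holds for large
$\Delta$.  Let $\vph$ and $\psi$ be $L$-colorings, where $\vph$ has at most $N$
edges that are $\delta$-tight and $\psi$ has none.  From $\vph$, at most $4m$
moves reach a coloring that differs from $\psi$ on at most $CN$ edges.
\end{lem}

To offset the factor $C$, we need a way to make tight edges much rarer.  In the
next lemma it is essential that $\delta'$ does not depend on $\gamma$.

\begin{lem}
\label{loosen-lem}
Fix $\delta,\gamma\in(0,1)$, and let $\delta':=\eps\delta/1600$.  The following
holds for large $\Delta$.  From an $L$-coloring with $N$ edges that are
$\delta$-tight, $O(m+N\log\Delta)$ moves reach a coloring with at most $\gamma N$
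edges that are $\delta'$-tight.
\end{lem}

\begin{proof}[Proof of Main Theorem~\ref{main2}(a).]
Given two $L$-colorings, shrink each list to size
$\lceil(1+1/\ell+\eps)\Delta\rceil$, keeping the colors that they use.  Take
$\delta$ and a coloring $\psi$ from Lemma~\ref{target-lem}.  Moves are
reversible, so it suffices to reach $\psi$ from an arbitrary $L$-coloring in
$O(m\log m)$ moves.  Let $\delta':=\eps\delta/1600$, let $C\ge1$ be the constant
that Lemma~\ref{transfer-lem} gives for $\delta'$, and let $\gamma:=\delta/(4C)$.

Suppose that the current coloring has $N$ edges that are $\delta$-tight.  By
Lemma~\ref{loosen-lem}, followed by Lemma~\ref{transfer-lem}, we reach a coloring
that differs from $\psi$ on a set $X$ of at most $C\gamma N$ edges.  Every edge
has at least $2\delta\Delta$ free colors in $\psi$.  So an edge that is now
$\delta$-tight shares an end with more than $\delta\Delta$ edges of $X$.  Each
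edge shares an end with fewer than $2\Delta$ edges, itself included.  Hence the
number of $\delta$-tight edges is now at most $2|X|/\delta\le N/2$.

After $O(\log m)$ such rounds no edge is $\delta$-tight, and one more application
of Lemma~\ref{transfer-lem}, with $N=0$, reaches $\psi$.  The values of $N$ sum to
at most $2m$, so we have used $O(m\log m+m\log\Delta)$ moves.  Since
$\Delta\le m$, we are done.
\end{proof}

Most of our work goes into Lemma~\ref{loosen-lem}.  It rests on the following
approximate form of Vizing's recoloring argument for lists.

\begin{extlem}
For each $\gamma\in(0,1)$ there is $\zeta>0$ such that the following holds for
large $D$.  Let $H$ be a simple graph with maximum degree at most $D$ and with at
most $M$ edges.  Suppose that $|L(e)|\ge(1+1/\ell+\eps/2)D$ for all but at most
$\zeta M$ edges $e$.  From every partial $L$-coloring of $H$, we can reach one with
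at most $\gamma M$ uncolored edges in $O(M\log D)$ steps.  Each step either is a
move or gives an uncolored edge a free color.
\end{extlem}

The idea is that an edge which blocks many swaps must itself start even more.  If
an edge $e$ blocks a path arriving at its end $v$, then some color used at $v$ is
absent from $L(e)$.  This leaves room in $L(e)$ for one more color that is unused
at $v$, and each such color starts a path.  So we try to move the blocking edge
first.  The difficulty is that doing so may destroy the path that we hoped to
swap.  We show that such interference is rare in a coloring chosen at random from
those we can reach.

Several ideas come from earlier work.  Stopping a two-colored path and starting
another is the principle behind multi-step Vizing
chains~\cite{GP,bernshteyn,christiansen}.  Reserving a random set of colors at
each vertex is a device from proofs of Kahn's theorem~\cite{kahn,MR}.  Our
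estimates for random colorings use the switching method, as in~\cite{mckay}.  We
also use Kahn's theorem itself, so we do not get a new proof of it.

\subsection{Definitions and Terminology}

Let $[k]:=\{1,\ldots,k\}$.  Fix a coloring $\vph$, possibly partial.  A color is
\emph{present} at a vertex $v$ if some edge at $v$ uses it; otherwise it is
\emph{missing} at $v$.  A \emph{slot} is a pair $(v,c)$, where $v$ is a vertex and
$c$ is a color.  For distinct colors $a$ and $b$, an \emph{$\{a,b\}$-chain} is a
component, with at least one edge, of the subgraph formed by the edges colored $a$
or $b$.  An \emph{$\{a,b\}$-strand} is a path with between $1$ and $\ell$ edges,
each of which is colored $a$ or $b$ and has both $a$ and $b$ in its list.  The pair
$\{a,b\}$ is part of the data of a chain or strand, even when it has only one edge.

We identify a move with the chain that it recolors.  So an \emph{$\{a,b\}$-move}
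is an $\{a,b\}$-chain that is also an $\{a,b\}$-strand.  We write $\vph^K$ for the
result of performing a move $K$.  Note that $K$ is also a move in $\vph^K$.  The
\emph{footprint} of an $\{a,b\}$-move $K$ is the set of slots $V(K)\times\{a,b\}$.
If $(v,c)$ is outside this footprint, then performing $K$ does not change which
edge at $v$, if any, has color $c$.  Thus, a move whose footprint is disjoint from
that of $K$ remains a move in $\vph^K$.

Implicit constants, and the meaning of ``large,'' may depend on $\ell$, $\eps$, and
other fixed parameters such as $\gamma$ and $\delta$.  They never depend on the
graph, the lists, or the coloring.

\section{Swappability Lemmas}
\label{swap-sec}

In this section we prove Lemmas~\ref{target-lem}--\ref{loosen-lem}, assuming the
Extension Lemma.  We need Kahn's theorem in the following form.  It is the case
of~\cite[Theorem~6]{BDLP} in which all weights are $1/d$.

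\begin{thm}[\cite{kahn,BDLP}]
\label{kahn-thm}
Fix $\eps'>0$ and let $d$ be large.  Suppose that each edge of a simple graph has a
list of at least $(1+\eps')d$ colors, and that at each vertex each color lies in
the lists of at most $d$ edges.  Then the graph has a coloring from these lists.
\end{thm}

We also use two standard tools; see~\cite{MR}.  The first is the bounded
differences inequality.  If a random variable is determined by $O(\Delta)$
independent choices, each of which affects it by at most 2, then it deviates from
its mean by $\Omega(\Delta)$ with probability $e^{-\Omega(\Delta)}$.  We call this
\emph{concentration}.  The second is the Lov\'asz Local Lemma.  If each of finitely
many bad events has probability $e^{-\Omega(\Delta)}$ and is mutually independent
of all but $\Delta^{O(1)}$ others, then for large $\Delta$ we can avoid them all.

\begin{lemi}
Let $\delta:=\eps^2/1600$.  Some $L$-coloring of $G$ has no $2\delta$-tight edge.
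\end{lemi}

\begin{proof}
Let $\rho:=\eps/20$, and mark each slot independently with probability $\rho$.  A
color $c\in L(uv)$ is \emph{marked for $uv$} if both $(u,c)$ and $(v,c)$ are marked,
and is \emph{unmarked for $uv$} if neither is.  In expectation, an edge has at
least $\rho^2\Delta$ marked colors and at least
$(1-\rho)^2(1+\eps)\Delta\ge(1+0.8\eps)\Delta$ unmarked colors.  These numbers depend
only on the slots at its ends.  By concentration and the Local Lemma, we can choose
the marks so that each edge has at least $\rho^2\Delta/2=2\delta\Delta$ marked colors
and at least $(1+\eps/2)\Delta$ unmarked colors.  Theorem~\ref{kahn-thm}, with
$d=\Delta$, gives a coloring that uses only unmarked colors.  In it, all marked
colors are free.
\end{proof}

\begin{lemi}
For each $\delta\in(0,1)$ there is $C$ such that the following holds for large
$\Delta$.  Let $\vph$ and $\psi$ be $L$-colorings, where $\vph$ has at most $N$
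edges that are $\delta$-tight and $\psi$ has none.  From $\vph$, at most $4m$
moves reach a coloring that differs from $\psi$ on at most $CN$ edges.
\end{lemi}

\begin{proof}
We first find a bounded sequence of colorings from $\vph$ to $\psi$ in which
consecutive terms differ on a subgraph of small maximum degree.  We then follow
this sequence as closely as we can, recoloring one edge at a time.

Let $\rho:=\eps/20$ and $r:=\lceil13/(\rho^2\delta)\rceil$.  Mark slots at random, as
in the previous proof.  For each $\theta\in\{\vph,\psi\}$, give every edge a uniformly
random \emph{$\theta$-label} in $[r]$.  If $\theta$ uses color $c$ on an edge at $v$,
then slot $(v,c)$ inherits the $\theta$-label of that edge.  Each other slot gets its
own uniformly random $\theta$-label.  All of these choices are independent.

For $e=uv$, let $L^*(e)$ consist of each color $c\in L(e)\setminus\{\vph(e),\psi(e)\}$
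such that $c$ is unmarked for $e$ and, for both choices of $\theta$, the
$\theta$-labels of $e$, $(u,c)$, and $(v,c)$ are equal.  A color is
\emph{$\theta$-spare} for $e$ if it is marked for $e$ and is free for $e$ in $\theta$.
Let $d:=(1+\eps/4)\Delta/r^4$.

\begin{clm}
We can choose the marks and labels so that, for both choices of $\theta$:
\begin{itemize}
\item[(1)] at each vertex, at most $2\Delta/r$ edges have any given $\theta$-label;
\item[(2)] each edge that is not $\delta$-tight in $\theta$ has at least
$\rho^2\delta\Delta/2$ colors that are $\theta$-spare;
\item[(3)] $|L^*(e)|\ge(1+\eps/4)d$ for each edge $e$; and
\item[(4)] for each slot $(v,c)$, at most $d$ edges $e$ at $v$ have $c\in L^*(e)$.
\end{itemize}
\end{clm}

\begin{clmproof}
By concentration, each instance of (1) or (2) fails with probability
$e^{-\Omega(\Delta)}$.  Suppose that $e=uv$ and $c\notin\{\vph(e),\psi(e)\}$.  Since $G$
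is simple, the $\theta$-labels of $e$, $(u,c)$, and $(v,c)$ come from three distinct
random choices.

For (3), condition on the two labels of $e$.  Each color in
$L(e)\setminus\{\vph(e),\psi(e)\}$ now lies in $L^*(e)$ with probability
$(1-\rho)^2/r^4$, and distinct colors depend on disjoint sets of choices.  The mean of
$|L^*(e)|$ is at least $((1+0.8\eps)\Delta-2)/r^4$, while $(1+\eps/4)^2\le1+0.6\eps$.

For (4), ignore the marks, and condition on the two labels of $(v,c)$.  Each edge $uv$
with $c\notin\{\vph(uv),\psi(uv)\}$ meets the conditions on labels with probability
$1/r^4$.  Each remaining choice affects at most two of these edges; it affects two
only when it labels an edge colored $c$ that joins two neighbors of $v$.

So each instance of (3) or (4) also fails with probability $e^{-\Omega(\Delta)}$.  Assign
each bad event to the vertex that it concerns, or to an end of the edge that it
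concerns.  In (4) we need only consider colors that appear in lists at $v$, so each
vertex gets $O(\Delta^2)$ events.  Events assigned to vertices at distance more than 3
depend on disjoint sets of choices.  Hence the Local Lemma applies.
\end{clmproof}

By (3), (4), and Theorem~\ref{kahn-thm}, $G$ has an $L^*$-coloring $\omega$.  For
$i\in[r]$, let $E_i$ be the set of edges with $\vph$-label $i$, and let $E_{r+i}$ be the
set with $\psi$-label $i$.  Let $\omega_0:=\vph$.  Form $\omega_i$ from $\omega_{i-1}$ by
recoloring $E_i$ as in $\omega$ when $1\le i\le r$, and as in $\psi$ when $r<i\le2r$.  So
$\omega_r=\omega$ and $\omega_{2r}=\psi$.

Each $\omega_i$ is proper.  To see this, suppose that $e$ and $f$ meet at $v$ and that
$\omega(e)=\theta(f)=c$, for some $\theta\in\{\vph,\psi\}$.  Now $e$ and $f$ both have the
$\theta$-label of $(v,c)$.  So they change at the same step as we pass between $\theta$
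and $\omega$.

Let $F$ be the set of edges that are $\delta$-tight in $\vph$.  Suppose that we have
reached a coloring that differs from $\omega_{i-1}$ exactly on a set $X$.  Here
\emph{spare} means $\vph$-spare if $i\le r$ and means $\psi$-spare otherwise.  In both
$\omega_{i-1}$ and $\omega_i$, each spare color of an edge is missing at both of its ends.
Let $B$ be the set of vertices incident with more than $\Delta/r$ edges of $X$; so
$|B|\le2r|X|/\Delta$.  Let $W$ be the set of edges in $E_i\setminus F$ with no end in $B$.

First, we recolor the edges of $W$, one by one, with spare colors.  A spare color of $e$
can fail to be free only because of an edge in $X\cup W$ that shares an end with $e$.
There are at most $6\Delta/r<\rho^2\delta\Delta/2$ such edges, so by (2) we always succeed.
Second, we go through $W$ again, and give each edge $e$ the color $\omega_i(e)$ if that
color is free.

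Let $Y$ be the set of edges outside $W$ whose colors disagree with $\omega_i$.  Each edge of
$Y$ lies in $X\cup F$, or else lies in $E_i$ and has an end in $B$.  So (1) gives
$|Y|\le5|X|+N$.  Suppose that $e\in W$ cannot take $\omega_i(e)$, because an adjacent edge
$f$ has this color.  The color is not $\omega_i(f)$, since $\omega_i$ is proper.  Nor is it
spare for $f$, since $\omega_i$ uses it at an end of $f$.  Thus $f\in Y$.  Each edge of $Y$
obstructs at most one edge at each of its ends.  So the new coloring differs from
$\omega_i$ on at most $3|Y|\le15|X|+3N$ edges.

We start with $X=\emptyset$, so after $2r$ steps we differ from $\psi$ on at most $18^{2r}N$
edges.  Each edge lies in two of the sets $E_i$, so it is recolored at most four times.
\end{proof}

\begin{lemi}
Fix $\delta,\gamma\in(0,1)$, and let $\delta':=\eps\delta/1600$.  The following
holds for large $\Delta$.  From an $L$-coloring with $N$ edges that are
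$\delta$-tight, $O(m+N\log\Delta)$ moves reach a coloring with at most $\gamma N$
edges that are $\delta'$-tight.
\end{lemi}

\begin{proof}
Let $\vph$ be the coloring and let $F$ be its set of $\delta$-tight edges; assume that
$N=|F|\ge1$.  We work within a small random palette $Q\cup R$, and use the colors of $Q$ to
clear those of $R$ from the ends of most edges of $F$.

Let $\eta:=\delta/20$ and $D:=(1+\eps/10)\eta\Delta$.  Independently, put each color into $Q$
with probability $\eta$, into $R$ with probability $\eps\eta/20=4\delta'$, and otherwise into
neither.  An edge $e$ is \emph{typical} if
\begin{itemize}
\item[(1)] each end of $e$ has at most $D$ edges with colors in $Q\cup R$;
\item[(2)] $|L(e)\cap Q|\ge(1+1/\ell+\eps/2)D$ and $|L(e)\cap R|\ge2\delta'\Delta$; and
\item[(3)] either $e\in F$ or $e$ has at least $\delta\Delta/2$ free colors outside $Q\cup R$.
\end{itemize}
Note that $(1+1/\ell+\eps/2)(1+\eps/10)\le1+1/\ell+3\eps/4$.  So concentration shows that each
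edge is typical with probability $1-e^{-\Omega(\Delta)}$.  An edge of $F$ is \emph{spoiled} if
it, or some edge adjacent to it, is not typical.  The expected number of spoiled edges is at
most $2\Delta e^{-\Omega(\Delta)}N$.  Let $\gamma_1:=\gamma\delta'/4$, and take $\zeta$ from the
Extension Lemma for $\gamma_1$.  Fix $Q$ and $R$ so that at most $\min\{\zeta,\gamma/2\}N$ edges
are spoiled.

Let $W$ be the set of typical edges with colors in $Q\cup R$.  By (1), each vertex meets at most
$D$ edges of $W$.  We will recolor only edges of $W$.  Since $2D<\delta\Delta/2$, no edge outside
$F$ will become $\delta'$-tight.  By (3) and the same inequality, we can recolor the edges of
$W\setminus F$, one by one, with free colors outside $Q\cup R$.  We do so, using at most $m$
moves.  Let $H$ be the graph formed by $W\cap F$.  Now the following holds.
\begin{itemize}
\item[$(*)$] If an edge has a color in $Q\cup R$ and shares an end with an unspoiled edge of
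$F$, then it lies in $H$.
\end{itemize}
From here on we recolor only edges of $H$, so $(*)$ remains true.

Regard each edge of $H$ with a color in $R$ as uncolored.  Give each unspoiled edge $e$ of $H$
the list $L(e)\cap Q$, and give each spoiled edge the list $\{\vph(e)\}\cap Q$.  Apply the
Extension Lemma to $H$, with $M:=N$ and with $\gamma_1$.  No step changes a spoiled edge.  So, by
$(*)$, each chain that we swap in $H$ is a whole chain of $G$, and each free color that we use in
$H$ is free in $G$.  Hence each of the $O(N\log\Delta)$ steps is a move in $G$.  Afterward, at
most $\gamma_1N$ edges of $H$ have colors in $R$.

Suppose that an unspoiled edge of $F$ is now $\delta'$-tight.  By (2), more than $\delta'\Delta$
colors of $R$ are present at its ends, and by $(*)$ they appear on edges of $H$.  So there are at
most $2\Delta\gamma_1N/(\delta'\Delta)=\gamma N/2$ such edges.  Adding the spoiled edges gives a
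total of at most $\gamma N$.
\end{proof}

\section{Proof of the Extension Lemma}
\label{ext-sec}

Throughout this section, $H$ is a simple graph with maximum degree at most $D$ and with at most
$M$ edges, where $D$ is large.  Let $k:=\lceil(1+1/\ell+\eps/2)D\rceil$; so $k\le3D$.  We shrink
every list to size at most $k$, keeping the current color of each colored edge.  An edge is
\emph{deficient} if its list has fewer than $k$ colors.

Fix a partial $L$-coloring $\vph$.  A \emph{dart} is a pair $(e,v)$, where $e$ is a colored edge
and $v$ is an end of $e$.  There are at most $2M$ darts.  Let $p=(e,v)$ be a dart, let
$a:=\vph(e)$, and let $b$ be a color in $L(e)$ that is missing at $v$.  The $\{a,b\}$-chain
containing $e$ is a path $v_0v_1\cdots v_n$ with $v_0=v$.  For $0\le i<n$, let
$p_i:=(v_iv_{i+1},v_i)$.  Choose $j\le n$ as large as possible so that the first $j$ edges of this
path have both $a$ and $b$ in their lists; note that $j\ge1$.
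\begin{itemize}
\item The path $v_0\cdots v_j$ is a \emph{run from $p$}, and \emph{its darts} are
$p_0,\ldots,p_{j-1}$.
\item If $j<n$, then this run is \emph{blocked by} $p_j$.
\item If $j=n\le\ell$, then this run is a \emph{move from $p$}.
\item If $1\le i\le\min\{j,\ell,n-1\}$, then $v_0\cdots v_i$ is a \emph{link from $p$ to $p_i$}.
\end{itemize}
Runs and links carry both their direction and their pair of colors.  Each link is a strand, and it
begins exactly one run.  We write $\nu(p)$, or $\nu_\vph(p)$, for the number of moves from $p$.
Performing any one of them makes $a$ missing at $v$.  Our goal is to reach a coloring in which
$\nu(p)=\Omega(D)$ for almost every dart $p$.

\begin{lem}
\label{count-lem}
Let $p=(e,v)$ be a dart.
\begin{itemize}
\item[(1)] The number of runs from $p$, minus the number blocked by $p$, is at least $|L(e)|-D$.
\item[(2)] At most $D$ links go to $p$, and $p$ is a dart of at most $k$ runs.
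\end{itemize}
\end{lem}

\begin{proof}
Let $s$ be the number of colors present at $v$ that are not in $L(e)$.  At most $D-s$ colors of
$L(e)$ are present at $v$, so there are at least $|L(e)|-D+s$ runs from $p$.  A run blocked by $p$,
or a link to $p$, ends with an edge $g$ at $v$.  It is determined by $g$, since we recover it by
following the $\{\vph(e),\vph(g)\}$-chain from $v$ through $g$ to its end.  For a run blocked by $p$
we have $\vph(g)\notin L(e)$, so there are at most $s$ of these.  This proves (1) and the first half
of (2).  Finally, a run that has $p$ as a dart is determined by its color other than $\vph(e)$, and
that color lies in $L(e)$.
\end{proof}

Now we introduce our random coloring.  Fix a starting partial coloring $\vph_0$, and let
$\mathcal{L}$ be the set of partial colorings that we can reach from it by moves.  For
$\vph\in\mathcal{L}$, let $\operatorname{dist}(\vph)$ be the least number of moves needed.  Choose
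$\vph\in\mathcal{L}$ with probability proportional to $2^{-\operatorname{dist}(\vph)}$.  All
expectations in this section refer to this choice.

\begin{lem}
\label{switch-lem}
(1) We have $\E[\operatorname{dist}(\vph)]\le M\log_2k$.

(2) For each $\vph\in\mathcal{L}$, let $\A(\vph)$ be a finite set of pairs $(X,K)$, where $X$ is any
object and $K$ is a move in $\vph$.  Let $\A^*(\vph)$ be the set of pairs $(X,K)$ such that $K$ is a
move in $\vph$ and $(X,K)\in\A(\vph^K)$.  Then $\E|\A(\vph)|\le2\,\E|\A^*(\vph)|$.
\end{lem}

\begin{proof}
The weight of $\vph_0$ is 1, so $\Pr(\vph)\le2^{-\operatorname{dist}(\vph)}$.  Hence
$\E[\operatorname{dist}(\vph)]$ is at most the entropy $\E[-\log_2\Pr(\vph)]$, which is at most
$\log_2|\mathcal{L}|\le M\log_2k$.  For (2), the map $(\vph,X,K)\mapsto(\vph^K,X,K)$ is a bijection
between the triples counted on the two sides, and $\Pr(\vph)\le2\Pr(\vph^K)$.
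\end{proof}

The next two lemmas show that a move rarely closes a cycle with other strands.  The reason is that
there are typically many ways to destroy such a cycle, by recoloring one of its edges, and only a few
ways to create it.

Let $t:=D^{2/3}$.  For $r\in\{3,4\}$, an \emph{$r$-pattern} is a pair $(J,S)$ with the following
properties.  First, $J$ is a connected subgraph of $H$ with between $1$ and $3\ell$ edges.  Second,
$S$ is a set of at most $r$ colors, each of which lies in the list of some edge of $J$.  Third, every
edge of $J$ has a color in $S$.  The pattern is \emph{breakable} if some edge $e$ on a cycle of $J$
lies in at least $t/2$ moves that contain no other edge of $J$.

\begin{lem}
\label{pattern-lem}
The expected number of breakable $r$-patterns is $O(MD^{r-1}/t)$.
\end{lem}

\begin{proof}
First fix any partial coloring, and any $s\in[r]$.  The number of connected subgraphs with at most
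$3\ell$ edges, all colored, that use exactly $s$ colors is $O(MD^{s-1})$.  Indeed, we have at most $M$
choices for a first edge.  We attach each later edge at one of the $O(1)$ vertices already chosen.  This
gives $O(1)$ choices if its color has already appeared, and $O(D)$ choices otherwise.

Let $\A(\vph)$ consist of all $((J,S,e),K)$ such that $(J,S)$ is an $r$-pattern, $e$ lies on a cycle of
$J$, and $K$ is a move whose only edge in $J$ is $e$.  Each breakable pattern contributes at least $t/2$
elements.  By Lemma~\ref{switch-lem}(2), it suffices to show that $|\A^*(\vph')|=O(MD^{r-1})$ for every
$\vph'$.

Consider $((J,S,e),K)\in\A^*(\vph')$, and let $\vph:=(\vph')^K$.  The graph $J-e$ is connected and contains
both ends of $e$.  It has the same colors in $\vph$ and $\vph'$; say that it uses $s$ of them.  So we have
$O(MD^{s-1})$ choices for $J-e$.  Since $H$ is simple, we then have $O(1)$ choices for $e$.  We have
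$O(D^{r-s})$ choices for the remaining colors of $S$.  Finally, $K$ is determined by $e$ and the color
$\vph(e)$, which lies in $S$.  Multiplying these bounds and summing over $s$ proves the lemma.
\end{proof}

For $j\in\{1,2\}$, a \emph{$j$-loop} consists of an $\{a,b\}$-move $K$ and strands $Q_1,\ldots,Q_j$ such that
\begin{itemize}
\item each $Q_i$ shares a vertex with $K$, and is an $\{a,c_i\}$-strand for some $c_i\ne b$; and
\item some edge of $K$ colored $b$ lies on a cycle of $K\cup Q_1\cup\cdots\cup Q_j$.
\end{itemize}

\begin{lem}
\label{loop-lem}
The expected number of $j$-loops is $O(MD^{j+2/3})$.
\end{lem}

\begin{proof}
An edge is \emph{lazy} if it lies in fewer than $\ell t$ moves.  Two distinct edges are \emph{tied} if at
least $t$ moves contain them both.  Tied edges have the same color, since edges with distinct colors lie in
at most one common chain.  A path with at most $\ell$ edges is \emph{good} if it has no lazy edge and no two
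tied edges.

\begin{clm}
\label{break-clm}
Let $(J,S)$ be a pattern, let $P$ be a good path in $J$, and let $e$ be an edge of $P$ on a cycle of $J$.  If
$P$ contains every edge of $J$ colored $\vph(e)$, then $(J,S)$ is breakable.
\end{clm}

\begin{clmproof}
At least $\ell t-(\ell-1)t=t$ moves contain $e$ and no other edge of $P$.  At most three of them have both
colors in $S$.  The rest, of which there are at least $t-3\ge t/2$, contain no other edge of $J$.
\end{clmproof}

\begin{clm}
\label{good-clm}
The expected number of moves that are not good is $O(MD^{2/3})$.
\end{clm}

\begin{clmproof}
At most $M\ell t$ moves contain a lazy edge.  Let $K$ be a move that has no lazy edge but has two tied edges.
Choose tied edges $h$ and $h'$ that are as close as possible along $K$.  Say that $K$ is an $\{a,b\}$-move and
that $h$ and $h'$ are colored $a$.  The edges of $K$ strictly between $h$ and $h'$ form a good path $P$, and
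$P$ has an edge $e$ colored $b$.

Let $K'$ be any of the at least $t-1$ other moves that contain $h$ and $h'$.  It is an $\{a,c\}$-move for some
$c\ne b$, so it has no edge colored $b$.  Since $K'$ contains both ends of $P$, the edge $e$ lies on a cycle of
$P\cup K'$.  By Claim~\ref{break-clm}, $(P\cup K',\{a,b,c\})$ is a breakable 3-pattern.

Each pattern $(J,S)$ arises from $O(1)$ pairs $(K,K')$, because each of $K$ and $K'$ is determined by an edge of
$J$ and two colors of $S$.  By Lemma~\ref{pattern-lem}, the expected number of these moves $K$ is
$O(MD^2/t^2)=O(MD^{2/3})$.
\end{clmproof}

Fix a vertex $x$ and a color $a$.  The number of $\{a,c\}$-strands through $x$, over all $c$, is $O(D)$.  This
is because $c$ either is present at $x$ or lies in the list of the edge at $x$ colored $a$, and each $c$ gives
$O(1)$ strands.  So, by Claim~\ref{good-clm}, the expected number of $j$-loops whose move $K$ is not good is
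$O(MD^{j+2/3})$.

Suppose instead that $K$ is good.  By Claim~\ref{break-clm}, with $P:=K$, the union of the paths in the loop,
together with their colors, is a breakable $(j+2)$-pattern.  Each pattern arises from $O(1)$ loops.  By
Lemma~\ref{pattern-lem}, the expected number of these loops is $O(MD^{j+1}/t)=O(MD^{j+1/3})$.
\end{proof}

We now show that a dart with few moves rarely has a link to a dart with many.

\begin{lem}
\label{link-lem}
Fix $0<\alpha<\beta\le1$.  Let $X$ be the number of links from a dart $p$ with $\nu(p)<\alpha D$ to a dart $q$
with $\nu(q)\ge\beta D$.  Then $\E X\le(8\alpha/\beta+o(1))MD$ as $D\to\infty$.
\end{lem}

\begin{proof}
Consider a link $Q$ counted by $X$, from $p=(e,v)$ to $q=(f,u)$, and a move $K$ from $q$.  There are at least
$\beta DX$ such pairs $(Q,K)$.  Let $Q$ have colors $a$ and $b$, where $a=\vph(e)$.  Let $K$ have colors $x$ and
$c$, where $x=\vph(f)\in\{a,b\}$.  Both $a$ and $b$ are present at $u$, while $c$ is missing there.  So
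$c\notin\{a,b\}$.

Suppose that $K$ and $Q$ share a vertex $z$ other than $u$.  Since $Q+f$ is a path, $z$ is not an end of $f$.
So $K$ has a second edge, which is colored $c$ and precedes $z$.  This edge lies on a cycle of $K\cup Q$, since
$Q$ joins $z$ to $u$ without using color $c$.  Thus $K$ and $Q$ form a 1-loop, with common color $x$.  Let
$\A(\vph)$ be the set of the remaining pairs $(Q,K)$, those that share only $u$.  By Lemma~\ref{loop-lem},
\begin{equation}
\label{eq-forward}
\E|\A(\vph)|\ge\beta D\,\E X-O(MD^{5/3}).
\end{equation}

Now fix $\vph'\in\mathcal{L}$.  Consider $(Q,K)\in\A^*(\vph')$, let $\vph:=(\vph')^K$, and keep the notation above.
In passing from $\vph$ to $\vph'$, the color $x$ becomes missing at $u$, and nothing changes at any other vertex of
$Q$.  So $Q$ is a move from $p$ in $\vph'$.  Given $Q$, we know $u$ and $x$, and $K$ is determined by its edge at
$u$.  Hence the number of pairs in $\A^*(\vph')$ with $\nu_{\vph'}(p)<2\alpha D$ is at most
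$2M\cdot2\alpha D\cdot D=4\alpha MD^2$.

Suppose instead that $\nu_{\vph'}(p)\ge2\alpha D$.  A move from $p$ in $\vph'$ whose footprint avoids that of $K$ is
also a move from $p$ in $\vph$.  Since $\nu_\vph(p)<\alpha D$, at least $\alpha D$ moves from $p$ in $\vph'$ have
footprints that meet that of $K$.  At least $\alpha D-2$ of them are $\{a,b'\}$-moves with $b'\notin\{b,c\}$.  Let
$Q'$ be one of these.  It shares both a vertex and a color with $K$, and the shared color can only be $a$.  Thus
$x=a$, so the last edge $g$ of $Q$ is colored $b$.

Neither $K$ nor $Q'$ uses color $b$, and $K\cup Q'$ joins $u$ to $v$.  So $g$ lies on a cycle of $Q\cup K\cup Q'$.
That is, the move $Q$ and the strands $K$ and $Q'$ form a 2-loop in $\vph'$.  Each pair in this case gives at least
$\alpha D-2$ such loops, and each 2-loop arises from $O(1)$ pairs.  By Lemma~\ref{loop-lem}, the expected number of
these pairs is $O(MD^{5/3})$.  Therefore
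\begin{equation}
\label{eq-backward}
\E|\A^*(\vph)|\le4\alpha MD^2+O(MD^{5/3}).
\end{equation}
The lemma follows from \eqref{eq-forward}, \eqref{eq-backward}, and Lemma~\ref{switch-lem}(2).
\end{proof}

The next proof is the one place where we need the constant $1+1/\ell$.

\begin{lem}
\label{active-lem}
For each $\xi\in(0,1)$ there are $\alpha,\zeta>0$ such that the following holds for large $D$.  If at most $\zeta M$
edges are deficient, then the expected number of darts $p$ with $\nu(p)<\alpha D$ is at most $\xi M$.
\end{lem}

\begin{proof}
Let $T:=\lceil80/(\eps\xi)\rceil$, let $\zeta:=1/T$, and let $\alpha:=T^{-T}$.  For $0\le i\le T$, let $Z_i$ be the set
of darts $p$ with $\nu(p)<T^{-i}D$.  These sets are nested, so we can fix $i<T$ such that
$\E|Z_i\setminus Z_{i+1}|\le2M/T$.  Let $Z:=Z_{i+1}$.  Let $Y$ be the number of runs that start from a dart in $Z$ and
are not blocked by a dart in $Z$.  Summing Lemma~\ref{count-lem}(1) over $Z$ gives
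\[
Y\ge(k-D)|Z|-2k\zeta M\ge(k-D)|Z|-6MD/T.
\]

Consider a run counted by $Y$ that does not begin with a link to a dart outside $Z$.  If it has more than $\ell$ edges,
then its first $\ell+1$ darts lie in $Z$.  If it has at most $\ell$ edges, then it is not blocked at all, so it is a
move.  Thus each run counted by $Y$ has one of four types.
\begin{itemize}
\item[(1)] It has at least $\ell+1$ darts in $Z$.  By Lemma~\ref{count-lem}(2), there are at most $k|Z|/(\ell+1)$ such runs.
\item[(2)] It is a move from a dart in $Z$.  There are at most $2MD/T$ such runs.
\item[(3)] It begins with a link to a dart in $Z_i\setminus Z$.  By Lemma~\ref{count-lem}(2) and our choice of $i$, the
expected number of such runs is at most $2MD/T$.
\item[(4)] It begins with a link to a dart outside $Z_i$.  By Lemma~\ref{link-lem}, the expected number of such runs is at
most $(8/T+o(1))MD$.
\end{itemize}
Comparing our two bounds on $\E Y$, for large $D$ we get
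\[
\Big(k-D-\frac{k}{\ell+1}\Big)\,\E|Z|\le\frac{20MD}{T}.
\]
Since $k\ge(1+1/\ell+\eps/2)D$, the factor in parentheses is at least
$\frac{\ell}{\ell+1}\cdot\frac{\eps D}{2}\ge\frac{\eps D}{4}$.  Hence $\E|Z_T|\le\E|Z|\le80M/(\eps T)\le\xi M$.
\end{proof}

\begin{proof}[Proof of the Extension Lemma.]
Take $\alpha$ and $\zeta$ from Lemma~\ref{active-lem} for $\xi:=\gamma\eps/24$.  By decreasing $\zeta$, we assume that
$\zeta\le\gamma/2$.  Suppose that the current coloring $\vph_0$ has more than $\gamma M$ uncolored edges.  We will color
$\Omega(M)$ more edges in $O(M\log D)$ steps.  Repeating this $O(1)$ times proves the lemma.

Call a dart $q$ \emph{active} if $\nu(q)\ge\alpha D$.  By Lemmas~\ref{switch-lem}(1) and~\ref{active-lem}, and Markov's
inequality, some $\vph\in\mathcal{L}$ has $\operatorname{dist}(\vph)\le3M\log_2k$ and has at most $3\xi M=\gamma\eps M/8$
inactive darts.  We move to $\vph$.

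At least $\gamma M/2$ uncolored edges are not deficient.  For each such edge $f$, fix an order $u,v$ of its ends.  A
\emph{request} is a pair $(f,b)$, where $b\in L(f)$ is missing at $v$.  Since $k-D\ge\eps D/2$, there are at least
$\gamma\eps MD/4$ requests.  Discard a request if $b$ is used on an edge $g$ at $u$ and the dart $(g,u)$ is inactive.  Each
inactive dart accounts for at most $D$ discarded requests, so at least $\gamma\eps MD/8$ remain.

We split each remaining request into \emph{options} of total weight 1.  If $b$ is missing at $u$, then its only option is
to color $f$ with $b$.  Otherwise $b$ is used on an edge $g$ at $u$, and $q:=(g,u)$ is active.  In this case each move $K$
from $q$ gives an option of weight $1/\nu(q)$, namely to perform $K$ and then color $f$ with $b$.  This option is possible
unless $K$ contains $v$.

If $K$ does contain $v$, then $v$ is its last vertex, because $b$ is missing at $v$.  Since $H$ is simple, $q$ and $K$ then
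determine $f$.  So the impossible options have total weight at most $2Mk/(\alpha D)=O(M)$.  We delete them, and the options
that remain have total weight $\Omega(MD)$.

The \emph{footprint} of an option consists of $(u,b)$, $(v,b)$, and the footprint of its move, if it has one.  So it has
$O(1)$ slots.  Two options \emph{conflict} if they color the same edge $f$ or if their footprints meet.  The options for a
given edge $f$ have total weight at most $k$.  Now fix a slot $(x,c)$.  The options in which it is $(u,b)$ or $(v,b)$ have
total weight at most $D$.  The slot lies in the footprints of at most $k$ moves: if $c$ is present at $x$, then they all
contain the edge at $x$ colored $c$, and otherwise each is determined by its edge at $x$.  Each move is used in at most $2D$
options, each of weight at most $1/(\alpha D)$.  Hence the options that conflict with any one option have total weight $O(D)$.

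It follows that a maximal family of pairwise non-conflicting options has $\Omega(M)$ members.  Their footprints are disjoint,
so we can carry them out one after another.  This takes at most $2M$ further steps and colors $\Omega(M)$ more edges, as
required.
\end{proof}

\section{Proof of Sharpness}
\label{sharp-sec}

We finish by constructing a coloring in which every chain is a path with exactly $\ell+1$ edges.  For $\ell=1$ such colorings
are well known; one example is the natural $(2\Delta-1)$-edge-coloring of the Kneser graph $K(2\Delta-1,\Delta-1)$.  For
general $\ell$, we let each vertex record its position on every chain through it.

\begin{proof}[Proof of Main Theorem~\ref{main2}(b).]
Write $\Delta=\ell s+1$; so $k=\Delta+s=(\ell+1)s+1$.  The vertices of our graph are the injections $v:\Z_\Delta\to[k]$.  The
colors present at $v$ will be those in its image.  For $a=v(i)$ and $b\in[k]\setminus\{a\}$, let
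\[
\pi_v(a,b):=
\begin{cases}
\lceil x/s\rceil & \text{if $b=v(i+x)$, where $x\in[\ell s]$,}\\
\ell+1 & \text{if $b$ is not in the image of $v$.}
\end{cases}
\]
Note that $\lceil x/s\rceil+\lceil(\Delta-x)/s\rceil=\ell+1$.  So
\begin{equation}
\label{eq-vertex}
\pi_v(a,b)+\pi_v(b,a)=\ell+1\quad\text{whenever $a$ and $b$ are both in the image of $v$.}
\end{equation}

Fix a color $a$.  A function from $[k]\setminus\{a\}$ to $[\ell+1]$ is \emph{balanced} if it takes each value exactly $s$
times.  If $a$ is in the image of $v$, then $\pi_v(a,\cdot)$ is balanced.  By symmetry among the colors other than $a$, all
balanced functions arise from equally many vertices.  The map $h\mapsto\ell+2-h$ is an involution on the balanced functions,
and it has no fixed point.  So we can split the vertices whose images contain $a$ into pairs $\{u,v\}$ such that
\begin{equation}
\label{eq-edge}
\pi_u(a,b)+\pi_v(a,b)=\ell+2\quad\text{for all $b\ne a$.}
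\end{equation}
Join each pair by an edge colored $a$.  Doing this for every $a$ gives a properly colored $\Delta$-regular multigraph with no
loops.

Consider an edge $uv$ colored $a$ and a color $b\ne a$, and let $j:=\pi_u(a,b)$.  If $j=1$, then \eqref{eq-edge} shows that $b$
is missing at $v$.  If $j>1$, then $b$ is present at $v$, and \eqref{eq-vertex} and \eqref{eq-edge} give $\pi_v(b,a)=j-1$.  By
induction on $j$, the walk along the $\{a,b\}$-chain that leaves $u$ by $uv$ stops after exactly $j$ edges.  Likewise, the walk
that leaves $v$ by $uv$ stops after exactly $\ell+2-j$ edges.  Both walks count $uv$, so the chain is a path with $\ell+1$ edges.
In particular, no two edges are parallel, since they would form a chain that is a cycle.  Thus the graph is simple.
\end{proof}

\end{document}
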